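# Targeted Advertising in Competitive Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does competition protect voters from targeted advertising? This paper studies a one-dimensional election in which two office-motivated candidates choose platforms and describe them to Bayesian voters in truthful ads. When ads are public, both candidates choose the median. When ads are targeted, the median voter theorem fails: in every large electorate whose median voters are at least two votes short of a majority, every policy wins in some equilibrium. As the share of centrists vanishes, a folk theorem holds: between the two camps, equilibrium restricts platforms and winners only through the indifference conditions of mixed strategies. Public exposure of the platforms restores the median voter theorem if and only if it occurs with probability at least $2/3$.

**Keywords:** targeted advertising, verifiable information, median voter theorem, polarization

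**JEL classification:** D72, D82, D83

## 1. Introduction

A modern campaign can show each voter a different ad, and so can its opponent. Titova (2025) proves that a challenger who targets truthful ads can defeat a passive incumbent located at the median. There is a good reason to expect competition to undo this effect: a candidate can always adopt the median and prove to everyone that he has done so. Drawing on results about unraveling, Titova attributes her finding to the challenger's technological advantage, and argues that symmetric candidates would produce the full-information outcome.

This paper asks what happens when both candidates can target and both choose where to stand. The model is that of Downs (1957), except that voters learn platforms from ads. As in Titova's model, an ad is a set of policies that contains the true platform. Candidates have the same technology, care only about winning, and cannot commit to an advertising strategy. Voters are risk averse or risk neutral, know the candidates' strategies, and use Bayes' rule.

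Competition turns out to impose very little discipline. With public ads, both candidates choose the median (Theorem 1). With targeted ads and a large electorate, there are three conclusions.

I. If the voters at the median are a majority, both candidates choose the median (Theorem 1).

II. If those voters are at least two votes short of a majority, every policy wins in some equilibrium. This includes policies that every voter ranks below the median (Theorem 2).

III. If the electorate consists of two camps and a small share of centrists, essentially any outcome between the camps is an equilibrium outcome (Theorem 3). For example, an extremist can beat a centrist almost always.

An example shows the mechanism. Five left voters $L_1,\dots,L_5$ have bliss point $-1$, a median voter has bliss point $0$, and five right voters $R_1,\dots,R_5$ have bliss point $1$. Loss equals distance.

Candidate $A$ chooses $0.2$ or $-0.8$. He tells $L_1,L_2,L_3$ only that his platform is one of these. Candidate $B$ chooses $-0.25$, $0.9$ or $1$. He tells $R_1,R_2,R_3$ only that his platform is one of these. He also sends $\{-0.25,0.9\}$ to $L_4$ and $\{-0.25,1\}$ to $L_5$ whenever these statements are true. Every other ad reveals the platform. Table 1 gives the probabilities and each voter's expectation of the platform.

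| Candidate | Platform | Prob. | $L_1$–$L_3$ | $L_4$ | $L_5$ | Median | $R_1$–$R_3$ | $R_4,R_5$ |
|---|---|---|---|---|---|---|---|---|
| $A$ | $0.2$ | $1/2$ | $-0.3$ | $0.2$ | $0.2$ | $0.2$ | $0.2$ | $0.2$ |
| $A$ | $-0.8$ | $1/2$ | $-0.3$ | $-0.8$ | $-0.8$ | $-0.8$ | $-0.8$ | $-0.8$ |
| $B$ | $-0.25$ | $1/2$ | $-0.25$ | $2/15$ | $1/6$ | $-0.25$ | $0.35$ | $-0.25$ |
| $B$ | $0.9$ | $1/4$ | $0.9$ | $2/15$ | $0.9$ | $0.9$ | $0.35$ | $0.9$ |
| $B$ | $1$ | $1/4$ | $1$ | $1$ | $1/6$ | $1$ | $0.35$ | $1$ |

*Table 1. Expected platforms in the example.*

The results form a cycle: $0.2$ beats $-0.25$, which beats $-0.8$, which beats $0.9$ and $1$, which beat $0.2$. Every platform therefore wins half the time, and revealing more would not change a single vote. Moving to the median does not help, because each candidate's moderate platform, advertised in this way, beats every fully revealed platform. This is an equilibrium. Nobody ever chooses the median, and in half of all elections the winner is at least $0.8$ away from it.

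The extreme platforms make the ads of the moderate platforms credible. The cycle makes the extreme platforms worth choosing. The general results rest on building such cycles so that no platform gains from revealing itself.

The closest work is Titova (2025), whose communication protocol comes from Grossman (1981) and Milgrom (1981). The device of supporting partitional messages with skeptical beliefs is taken from that paper and from Titova and Zhang (2025). With given platforms, Janssen and Teteryatnikova (2017) obtain full-information choices when truthful statements can compare the candidates, and Schipper and Woo (2019) obtain them under microtargeting with sophisticated voters. Ravindran and Cui (2020) study revelation by competing persuaders in zero-sum games. Here platforms are chosen, and each candidate has evidence only about his own.

Targeting is linked to divergence by Glaeser, Ponzetto and Shapiro (2005) and Prummer (2020), through mobilization and the media, and by Hu, Li and Segal (2023), through costly attention. None of these forces is present here.

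Two further ideas are borrowed. Varying which listeners are misled is familiar from private persuasion (Arieli and Babichenko, 2019; Chan, Gupta, Li and Wang, 2019; Salcedo, 2019). Assigning separate voters to each pairwise contest follows McGarvey (1953). The conclusion resembles McKelvey's (1976) chaos theorem, but it arises in one dimension, where a Condorcet winner exists and either candidate may adopt it.

For policy, the results imply that equal access to targeting is no substitute for transparency. They also say how much transparency is needed. If debates or the press expose both platforms with probability $\lambda$, the median voter theorem returns exactly when $\lambda\ge 2/3$ (Theorem 4).

## 2. Model

There are two candidates, $A$ and $B$ (he), and an odd number $n$ of voters (she). The policy space is $X=[-1,1]$. Voter $i$ has bliss point $v_i\in X$ and utility
$$u_i(x)=-\psi(|x-v_i|),$$
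where $\psi:[0,2]\to\mathbb R_+$ is strictly increasing, convex and differentiable, with $\psi(0)=0$. Absolute and quadratic loss are examples.

The median bliss point is $0$. Voter $i$ is a *left*, *median* or *right* voter if $v_i$ is negative, zero or positive. The numbers of these voters are $n_L$, $n_0$ and $n_R$. Thus $n_L,n_R\le (n-1)/2$ and $n_0\geq1$.

The timing is as follows.

1. Simultaneously, each candidate chooses a platform in $X$ and an ad for each voter. An ad is a closed subset of $X$ that contains the platform. Under **public advertising**, a candidate must send all voters the same ad. Under **targeted advertising**, his ads may differ.
2. Each voter sees only the two ads sent to her. She votes for the candidate whose platform gives her higher expected utility, and abstains if indifferent.
3. The candidate with more votes wins, and a fair coin breaks ties. Each candidate maximizes his probability of winning.

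An *equilibrium* consists of mixed strategies for the candidates and beliefs for the voters. (Ads carry the Hausdorff metric, and strategies and beliefs are Borel.) Each candidate best responds. A voter's belief about a candidate depends only on that candidate's ad, is supported on the ad, and follows Bayes' rule on the path. Under public advertising, voters share their beliefs.

A voter's *rating* of a candidate is her expected utility from his platform. A candidate *discloses* $x$ to voter $i$ by sending $\{x\}$, which yields the rating $u_i(x)$. An equilibrium is *convergent* if both candidates choose $0$ almost surely. The *median voter theorem holds* if every equilibrium is convergent.

## 3. Analysis

The first lemma is the usual advantage of moderation.

**Lemma 1.** *If $|x|<|t|$, then the median voters and all voters on the other side of $0$ from $t$ strictly prefer $x$ to $t$, and they form a majority. Hence a candidate whom every voter rates at least $u_i(x)$ beats a rival who discloses $t$ to everyone.*

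**Proof.** For these voters, $|x-v_i|\le |x|+|v_i|<|t|+|v_i|=|t-v_i|$. The remaining voters number at most $(n-1)/2$. ∎

The constructions use simple strategies. A *campaign* is a finitely supported lottery over platforms together with a partition of its support for each voter. The candidate tells each voter which cell of her partition contains his platform. Platforms in one cell are *pooled* for her.

Let $w_i(x)$ be voter $i$'s rating when the platform is $x$, that is, the average of $u_i$ over the cell containing $x$. The *best rating* of $x$ is $\max\{w_i(x),u_i(x)\}$.

**Lemma 2.** *Two campaigns form an equilibrium of the targeted advertising game if there is a number $p$ such that:*

*(a) every platform in $A$'s campaign wins with probability $p$, and every platform in $B$'s campaign wins with probability $1-p$;*

*(b) no platform wins more often when its ratings are replaced by its best ratings;*

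*(c) disclosing any policy to everyone wins with probability at most $p$ for $A$ and at most $1-p$ for $B$.*

**Proof.** After an off-path ad, let the voter believe that the platform is her least preferred point of the ad. A candidate with platform $x$ can send voter $i$ either the cell containing $x$, if there is one, or an off-path ad. His rating is therefore at most the best rating if $x$ is in his support, and at most $u_i(x)$ otherwise. His chance of winning is nondecreasing in each rating, so (a)–(c) exclude all profitable deviations. ∎

### Public Advertising

A convergent equilibrium always exists: both candidates disclose $0$. The first theorem gives two cases in which there is no other kind.

**Theorem 1.** *The median voter theorem holds under public advertising. It holds under targeted advertising if $n_0>n/2$.*

**Proof.** Consider public advertising. As in Shepsle (1972), disclosing $0$ beats any common belief $\mu$ other than the point mass at $0$. If $\mu$ has a nonzero mean, this follows from Jensen's inequality and Lemma 1. If its mean is zero, every voter weakly prefers $0$ and the median voters strictly prefer it.

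Each candidate can therefore win with probability at least $1/2$, and with strictly greater probability unless the belief about his rival is almost surely the point mass at $0$. The payoffs sum to one, so both beliefs are almost surely that point mass. By Bayes' rule, both platforms are almost surely $0$.

Now consider targeted advertising with $n_0>n/2$. Let $\kappa_A,\kappa_B$ be the probabilities of choosing a nonzero platform. By Bayes' rule, every median voter almost surely rates a nonzero platform below $u_i(0)$. Such a platform loses to a rival who discloses $0$ to the median voters. A candidate at $0$ can make that disclosure without lowering any rating. In equilibrium, therefore, $0$ almost surely beats every nonzero platform.

Suppose $\kappa_A,\kappa_B>0$, and let $\tau$ be the probability that $A$ wins given that both platforms are nonzero. Candidate $A$ earns $\tau\kappa_B$ from his nonzero platforms and can earn at least $\kappa_B$ by disclosing $0$. So $\tau=1$. The same argument for $B$ gives $\tau=0$, a contradiction.

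If $\kappa_A>0=\kappa_B$, then $A$ earns $0$ but could earn $1/2$ by disclosing $0$ to everyone. The remaining case is symmetric. ∎

### Targeted Advertising

The second theorem is a converse for large electorates.

**Theorem 2.** *Let $n\ge35$ and $n_0\le(n-3)/2$. For every policy $x^*\neq0$, the targeted advertising game has an equilibrium in which neither candidate ever chooses the median, each wins with probability $1/2$, and $x^*$ is the winning platform with positive probability. If $n_0=1$, it suffices that $n\ge 11$.*

Theorems 1 and 2 classify every electorate with $n\ge35$, apart from the single value $n_0=(n-1)/2$. Either the median voters are a majority and only the median can win, or every policy can win.

The proof uses a linear approximation. For a non-median voter let $s_i$ be the sign of $v_i$. For any finitely supported lottery $\xi$,
$$\mathbb E\,u_i(\varepsilon\xi)=u_i(0)+\varepsilon\,\psi'(|v_i|)\,s_i\,\mathbb E\,\xi+o(\varepsilon),\qquad \psi'(|v_i|)>0. \tag{1}$$
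When finitely many lotteries are scaled by a small $\varepsilon$, voter $i$ therefore strictly prefers those with a strictly higher value of $s_i\mathbb E\,\xi$.

**Proof.** The case $n_0\ge4$ is in the appendix. Here let $n_0\le3$. Then $n_L,n_R\ge (n+1)/2-n_0\ge5n_0$. The same inequality holds if $n_0=1$ and $n\ge11$. By reflection, assume $x^*>0$.

**Campaigns.** Form five blocks $L_1,\dots,L_5$ of left voters and five blocks $R_1,\dots,R_5$ of right voters, each of size $n_0$. Use the campaigns of Table 1 with all platforms multiplied by $\varepsilon<x^*$. Both candidates disclose to the remaining voters, called the *residual*. Take $\varepsilon$ so small that non-median utilities are monotone on $[-\varepsilon,\varepsilon]$ and that, by (1), each block makes all the strict comparisons implied by Table 1.

Since $|n_L-n_R|\le n_0-1$, the residual's net margin between two platforms in $[-\varepsilon,\varepsilon]$ is less than $2n_0$. It favors the platform closer to $0$ whenever there is one.

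**Electoral outcome.** When $0.2\varepsilon$ meets $0.9\varepsilon$ or $\varepsilon$, candidate $B$ carries six blocks to four and wins. In every other contest the blocks split evenly, and the platform closer to $0$ wins. This is the cycle of Section 1, so (a) holds with $p=1/2$.

**No gain from revealing more.** Best ratings exceed ratings only in three places: $-0.8\varepsilon$ in $L_1$–$L_3$, $B$'s two right platforms in $R_1$–$R_3$, and $-0.25\varepsilon$ in $L_4,L_5$. In the first two places the candidate already wins those blocks. In the third, he wins them against $0.2\varepsilon$ and loses them against $-0.8\varepsilon$ with either rating. So (b) holds.

**No gain from other platforms.** It suffices to show that $0.2\varepsilon$ and $-0.25\varepsilon$, each of which has probability $1/2$, beat every disclosed policy $t$.

For $0.2\varepsilon$, Lemma 1 covers $|t|>0.2\varepsilon$. If $-0.2\varepsilon\le t<0.2\varepsilon$, it carries eight blocks. If $t=0.2\varepsilon$, it carries $L_1$–$L_3$ and everyone else abstains.

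For $-0.25\varepsilon$, there are three cases.

- If $|t|>0.25\varepsilon$, it carries the median voters and every voter on the side opposite $t$. For $t>0$ this uses $2/15,1/6<0.25$.
- If $-0.25\varepsilon<t\le0.25\varepsilon$, it carries the six blocks $L_1$–$L_3$ and $R_1$–$R_3$.
- If $t=-0.25\varepsilon$, it wins three blocks to two and everyone else abstains.

So (c) holds.

**Adding $x^*$.** Move a small probability from $0.9\varepsilon$ to $x^*$. Put $x^*$ in the cell of $0.9\varepsilon$ for every non-median voter, and disclose it to the median voters. All the strict comparisons above survive, and $x^*$ receives the same votes as $0.9\varepsilon$. Disclosure could raise its rating only among right voters, all of whom already vote for it. Conditions (a)–(c) still hold, and $x^*$ wins half of its contests. ∎

With absolute loss and the voters of Section 1, approximation (1) is exact. The verification of (a)–(c) then applies with $\varepsilon=1$, which proves the claims made about the example.

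## 4. Polarized Elections

Theorem 2 says which policies can win, but not how often. This section answers that question for electorates with few centrists.

An *outcome* is a joint distribution of $A$'s platform $x$, $B$'s platform $y$ and the winner.

**Definition 1.** An outcome is *balanced* if $x$ and $y$ are independent, the winner is independent of $x$, and the winner is independent of $y$.

Every equilibrium outcome is balanced, since the candidates randomize independently and each is indifferent among the platforms he uses. The winner may still depend on the pair $(x,y)$. Balance places no restriction on either platform distribution or on the odds of winning.

Fix $h\in(0,1]$, and call a voter a *centrist* if $|v_i|<h$. The other voters form a left camp and a right camp.

**Theorem 3.** *Let $\nu$ be an outcome whose platforms lie in $[-h,h]$. The following are equivalent.*

1. *$\nu$ is balanced.*
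2. *For every weak neighborhood $U$ of $\nu$ there is $\delta>0$ such that, in every electorate whose share of centrists is at most $\delta$, the targeted advertising game has an equilibrium with outcome in $U$.*

When $h=1$, this characterizes all limits of equilibrium outcomes as the share of centrists vanishes. Both candidates may stand near the same extreme almost always. Alternatively, one may stand near an extreme and almost always defeat a rival near the median. Under public advertising, these same electorates elect only the median.

The proof is in the appendix. Each candidate occasionally chooses a *flank* platform, near $-h$ or $h$. Any other platform can then capture a small set of voters from both camps by pooling with the left flank for left voters and with the right flank for right voters. Overlaps among the captured sets determine who beats whom. The difficulty is that the outermost flanks win their own camp in every contest, so overlaps cannot control their odds. They are instead pooled, for a few voters of the opposite camp, with platforms at a suitable quantile of the rival's distribution.

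## 5. Discussion and Conclusion

Targeted advertising can undo Downsian convergence even when ads are truthful, voters are Bayesian and neither candidate has an advantage. This section considers a remedy, returns to Titova's setting with given platforms, and lists what remains open.

### Public Exposure

Suppose that, after the candidates move, both platforms are revealed to all voters with probability $\lambda$, independently of everything else. Lemma 2 is unchanged, because ads play no role after exposure.

**Theorem 4.** *Consider targeted advertising with exposure probability $\lambda$.*

1. *If $\lambda\ge2/3$, the median voter theorem holds in every electorate.*
2. *If $\lambda<2/3$, $n\ge35$ and $n_0\le(n-3)/2$, then for every $x^*\ne0$ there is an equilibrium in which one candidate never chooses the median and wins on platform $x^*$ with positive probability.*

The threshold compares two payoffs. A candidate who leaves the median and is well rated in private wins whenever there is no exposure, which gives him $1-\lambda$. If he moves to the median, he ties his rival after exposure, but may lose to the rival's ads otherwise. That gives him about $\lambda/2$. The two are equal at $\lambda=2/3$.

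### Exogenous Platforms

Suppose instead that platforms are drawn independently from a common atomless distribution with full support, and that each candidate observes only his own. This is a symmetric version of Titova's model, without exposure.

**Proposition 1.** *If $n_0<n/2$, there is a symmetric equilibrium in which the candidate farther from the median wins with positive probability.*

Symmetry alone therefore does not produce the full-information outcome. The equilibrium needs only three audiences: left, median and right.

### Open Questions

The results describe the set of equilibria and do not select among them. In particular, the convergent equilibrium always exists. The constructions also use the assumption that candidates care about winning and not about their margin. The bound $\delta$ in Theorem 3 is small, although the example shows large effects when one voter in eleven is a centrist. Finally, the theorems do not decide the case $n_0=(n-1)/2$ or all small electorates. In particular, they do not decide the three-voter game with chosen platforms.

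## Appendix

Throughout, $q=(n+1)/2$ is the size of a majority.

### Proof of Theorem 2 when $n_0\ge4$

Let $g=q-n_0\ge2$. The median voters and any $g$ others form a majority, and $n_L+n_R=q-1+g$. By reflection, assume $n_L\le n_R$. Since $n_R\le q-1$, we have $n_L\ge g$. Also $n_R-g=q-1-n_L\ge(n_0-1)/2$, so $n_R\ge g+2$.

**Step 1: Target rankings.** Candidate $A$ will choose an *inner* platform $a$ with probability $1/2$, and otherwise a platform in an *outer* class $\alpha$. Candidate $B$ likewise has an inner platform $b$ and an outer class $\beta$. Assign each non-median voter a ranking of these four classes, with level 4 the best.

| Voters | Level 4 | Level 3 | Level 2 | Level 1 |
|---|---|---|---|---|
| $g-2$ right voters | $a$ | $b$ | $\alpha$ | $\beta$ |
| two other right voters | $\alpha$ | $\beta$ | $a$ | $b$ |
| all other non-median voters | $b$ | $\alpha$ | $\beta$ | $a$ |

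**Step 2: Campaigns.** For the moment, place inner platforms at $0$ and outer platforms at $\pm1$, treating platforms at the same point as distinct. Fix a small $\theta>0$. Class $\beta$ has probability $1/4$ on each side. Class $\alpha$ has probability $1/4+3\theta/2$ on the left and $1/4-3\theta/2$ on the right. Put $T=3$ for $A$ and $T=0$ for $B$.

Carry out the following construction for $B$ and each non-median voter $i$, and for $A$ and each right voter $i$. Let $k_i$ and $l_i$ be her levels for the candidate's inner and outer classes. Create two outer platforms *special to $i$*:

- one on her side, with probability $\theta k_i$, which is pooled for her with the inner platform;
- one on the opposite side, with probability $\theta(k_i+l_i+T)$, which is disclosed to her.

All other outer platforms form her third cell. On each side, one further outer platform takes the remaining probability, which is positive for small $\theta$. For left voters, $A$ discloses $a$ and pools all of $\alpha$. Both candidates disclose to the median voters.

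Multiplied by $s_i$, the means of the inner and outer cells are
$$\frac{\theta k_i}{1/2+\theta k_i}=2\theta k_i+O(\theta^2),\qquad \frac{\theta l_i}{1/2+O(\theta)}=2\theta l_i+O(\theta^2).$$
For a left voter, the corresponding values for $a$ and $\alpha$ are $0$ and $6\theta$. For small $\theta$, the cell means therefore follow the target rankings.

Now move the platforms to distinct points. Put $a=-\eta$ and $b=2\eta$, place $\alpha$ in $1<|x|<1+\eta$, and place $\beta$ in $1+\eta<|y|<1+2\eta$. Take $\eta$ so small that the rankings persist and every pooled mean, multiplied by $s_i$, exceeds $2\eta$.

Multiply all platforms by a small $\varepsilon$ with $(1+2\eta)\varepsilon<|x^*|$, and apply (1). Finally, move a sufficiently small probability from a non-special platform of $\beta$ to $x^*$. Treat $x^*$ as a member of $\beta$ that is special to nobody. The resulting campaigns have three properties.

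- Median voters prefer $a$ to $b$, $b$ to all of $\alpha$, and all of $\alpha$ to all of $\beta$.
- Each non-median voter's ratings follow her target ranking, except for platforms special to her. Every pooled rating exceeds $u_i(t)$ for all $|t|\le2\eta\varepsilon$.
- An inner platform's best ratings equal its ratings. An outer platform's best rating from a voter on the opposite side is at most her rating of its class.

**Step 3: Electoral outcome.** Each of the following victories holds even when the loser has his best ratings.

*The platform $a$ beats $b$.* It carries the median voters and the $g$ right voters in the first two rows of the table.

*The platform $b$ beats each $x\in\alpha$.* It carries the median voters. If $x>0$, it also carries all $n_L\ge g$ left voters. If $x<0$, it also carries at least $n_R-2\ge g$ right voters.

*Each $x\in\alpha$ beats each $y\in\beta$.* It carries the median voters. If $y>0$, it also carries all left voters, since $x$ is special to none of them. If $y<0$, it also carries all right voters except at most one.

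*Each $y\in\beta$ beats $a$.* There are $(q-1+g)-(g-2)=q+1$ non-median voters who rank $\beta$ above $a$, and $y$ is special to at most one of them.

Thus (a) and (b) of Lemma 2 hold with $p=1/2$.

**Step 4: Other platforms.** By Lemma 1, each inner platform beats any disclosed policy that is farther from $0$. If $|t|\le|b|$, all non-median voters prefer $b$ to $t$, and they are a majority. If $a<t\le|a|$, they all prefer $a$ to $t$. If $t=a$, the right voters vote for $A$ and everyone else abstains. Hence (c) holds. The platform $x^*$ wins whenever it meets $a$. ∎

### Proof of Theorem 3

Equilibrium outcomes are balanced, and independence is preserved under weak limits. So statement 2 implies statement 1. For the converse, fix a balanced $\nu$ and a neighborhood $U$.

**Step 1: A finite approximation.** Let $\pi(x,y)$ be the probability that $A$ wins given the platforms. By balance, integrating $\pi$ over either platform gives the same constant almost surely.

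Replace $\pi$ by $(1-2\eta)\pi+\eta$, and shrink all platforms by the factor $1-\eta$. For small $\eta>0$ this changes $\nu$ as little as desired and preserves balance. So assume that $\eta\le\pi\le1-\eta$ and that platforms lie in $[-h',h']$ with $h'<h$.

Represent the two platform distributions by their quantile functions on $[0,1]$. Let $a_j$ and $b_j$ be the quantiles at $(j-1/2)/m$, for $j=1,\dots,m$. Averaging $\pi$ over the $m\times m$ grid gives a matrix $P$ whose rows and columns all have the same sum.

Consider the outcome that draws $(j,k)$ uniformly, uses platforms $(a_j,b_k)$, and elects $A$ with probability $P_{jk}$. It converges weakly to $\nu$ as $m\to\infty$, because quantile functions are continuous almost everywhere. The following four changes do not affect that limit.

1. Add a constant of size at most $1/m$ to all entries, so that the common sum is an integer $r$. For large $m$ we have $4\le r\le m-4$.
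2. Fix $h'<h_B<h_A<h$. Move $a_1,a_m$ to $-h_A,h_A$, and move $b_1,b_m$ to $-h_B,h_B$. Perturb the other $b_k$ so that $b_1<\dots<b_m$. Move $a_2$ into $(b_r,b_{r+1})$ and $a_3$ into $(b_{m-r},b_{m-r+1})$. Perturb slightly so that all $2m$ points are distinct. Call these points *centers*.
3. Replace row $1$ by the indicator of the first $r$ columns, and row $m$ by the indicator of the last $r$ columns. Subtract $1/(m-2)$ times the total change from each other row. All row and column sums remain $r$. For large $m$, the entries of the other rows remain in $(0,1)$.
4. Replace those entries by nearby rational numbers with the same row and column sums. This is possible because rational solutions of a rational linear system are dense among its solutions.

Fix $m$ so that the resulting outcome is in the interior of $U$.

**Step 2: Platforms.** Choose $\zeta>0$ so that the centers and $\pm h$ are more than $4\zeta$ apart, and so that moving platforms by at most $\zeta$ keeps the outcome in $U$. Choose an integer $K$ such that every $KP_{jk}$ is an integer and
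$$\frac{2\psi(2)}{K+1}<\psi(2\zeta). \tag{2}$$
Replace each center by a *cluster* of $K$ distinct platforms within $\zeta$ of it. Each candidate randomizes uniformly over his $N=mK$ platforms. Clusters $1$ and $m$ are his *flanks*.

For each $(j,k)$, choose a circulant $K\times K$ zero–one matrix with $KP_{jk}$ ones in every row and column. These matrices name a *designated winner* for every pair of platforms. Each platform of $A$ is designated against a share $p=r/m$ of $B$'s platforms. Each platform of $B$ is designated against a share $1-p$ of $A$'s.

**Step 3: Ads.** Let $c\ge1$ be the number of centrists. Each camp has between $q-c$ and $q-1$ members. A *block* consists of $c$ voters from each camp. Create disjoint blocks as follows.

- For each non-flank platform $x$ of $A$ and each platform $y$ of $B$ such that $x$ is the designated winner, create two blocks *claimed* by both $x$ and $y$.
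- Add blocks claimed by a single platform until every non-flank platform of $A$ claims $2N$ blocks and every platform of $B$ claims $2N+1$.
- For each flank platform of $A$, create one block *reserved* for it.

The number of blocks is bounded in terms of $N$ alone. There are therefore enough voters whenever $c/n\le\delta$, for some $\delta>0$ that does not depend on the electorate.

In a block that it claims, a platform is pooled with its candidate's cluster $1$ for the left voters and with his cluster $m$ for the right voters. In its reserved block, a platform in $A$'s cluster $1$ is pooled with $A$'s cluster $2$ for the right voters. In its reserved block, a platform in $A$'s cluster $m$ is pooled with $A$'s cluster $3$ for the left voters. All other cells are singletons. In particular, both candidates disclose to the *residual* voters outside the blocks.

Say that a platform *appears*, to a camp voter, at the center of the cluster with which it is pooled, or at its own center if it is disclosed. A pooled cell consists of one cluster and at most one other platform. Its rating is therefore within $\psi(2)/(K+1)$ of that cluster's average utility.

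Camp voters have monotone utility on $[-h,h]$. By convexity, their utilities from points at least $2\zeta$ apart differ by at least $\psi(2\zeta)$. Hence (2) implies that each camp voter votes for the candidate who appears farther toward her side.

Every platform appears either at its own center or at a center that the voter prefers. The same bounds therefore apply to best ratings, and replacing ratings by best ratings changes no vote. This proves (b) of Lemma 2.

**Step 4: Electoral outcome.** Define a block's *score* as $A$'s margin in the block divided by $2c$. Under full information, every block has score $0$ for any two platforms in $[-h,h]$. The residual's margin thus equals the full-information margin, and its absolute value is at most $c+(c-1)<2c$. So a nonzero integer total score decides the election, and a zero total score elects the full-information winner.

Let a non-flank platform $x$ of $A$ meet a platform $y$ of $B$.

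- A block claimed by $x$ scores $1$, since $A$'s flanks lie beyond all of $B$'s centers.
- A block claimed by $y$ but not by $x$ scores $-1$, since $B$'s flanks lie beyond the center of $x$.
- In every other block, both platforms appear at their own centers, and the score is $0$.

If $x$ and $y$ share $o\in\{0,2\}$ blocks, the total score is
$$2N-(2N+1-o)=o-1.$$
The designated winner therefore wins.

Now let $x$ belong to $A$'s cluster $1$. It carries the left half of every block. It loses the right half of every block except possibly its reserved block, where it appears at $a_2$. The total score is $1$ if $y$ belongs to one of $B$'s first $r$ clusters. Otherwise the score is $0$, and $y$ wins by Lemma 1 because $|y|<|x|$. This agrees with row $1$ of $P$. Cluster $m$ is symmetric, with $a_3$ in place of $a_2$.

Thus (a) holds, and the outcome lies in $U$.

**Step 5: Other platforms.** Let $z$ be a non-flank platform of either candidate, excluding $A$'s clusters $2$ and $3$. It is disclosed to everyone outside the blocks that it claims. By (2), every voter in those blocks rates it above every policy $t$ with $|t|\le|z|$.

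If a rival discloses $t$ with $|t|>|z|$, then $z$ wins by Lemma 1. If $|t|\le|z|$, the claimed blocks vote unanimously for $z$, the other blocks split evenly or abstain, and the residual's margin is less than $2c$. Again $z$ wins.

A disclosed policy therefore wins with probability at most $4/m\le\min\{p,1-p\}$. This proves (c). ∎

### Proof of Theorem 4

**Part 1.** Let $\lambda\ge2/3$, and let $\kappa_A,\kappa_B$ be the probabilities of nonzero platforms. If $\kappa_A>0=\kappa_B$, then $A$'s nonzero platforms win with probability at most $1-\lambda<1/2$, whereas disclosing $0$ yields $1/2$. This is impossible, and so is the symmetric case.

Suppose $\kappa_A,\kappa_B>0$. Let $\tau$ be the probability that $A$ wins given exposure and two nonzero platforms. Let $H_A$ be the probability that $A$ wins given no exposure and that his own platform is nonzero. Define $H_B$ similarly. Comparing each candidate's nonzero platforms with disclosing $0$ gives
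$$\lambda\tau\kappa_B+(1-\lambda)H_A\ \ge\ \frac{\lambda(1+\kappa_B)}2,\qquad \lambda(1-\tau)\kappa_A+(1-\lambda)H_B\ \ge\ \frac{\lambda(1+\kappa_A)}2 .$$
Since $\lambda/2\ge1-\lambda$, the first inequality forces $\tau\ge1/2$ and the second forces $\tau\le1/2$. So $\tau=1/2$.

The inequalities then require $\lambda=2/3$ and $H_A=H_B=1$. But with positive probability there is no exposure and both platforms are nonzero, and in that event only one candidate wins. This is a contradiction.

**Part 2.** Theorem 2 covers $\lambda=0$, so let $0<\lambda<2/3$. Note that $n_L+n_R\ge q+1$ and $n_L,n_R\ge2$.

For each non-median voter $i$, give $A$ a distinct platform $x_i$ near $-s_i\varepsilon$. These platforms have positive probabilities that sum to $\lambda/4$ on each side. The remaining probability goes to a small platform $a>0$. For voter $i$, the platform $x_i$ is disclosed and all others are pooled. Candidate $A$ discloses to the median voters.

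If the $x_i$ were exactly $\pm\varepsilon$ and $a$ were $0$, the overall mean would be zero. Each pool's mean would then lie strictly on its voter's side. By (1), we can choose the $x_i/\varepsilon$, then $a/\varepsilon$, then $\varepsilon$, so that every pooled rating exceeds $u_i(t)$ for all $|t|\le a$. We can also ensure that $a<|x_i|<|x^*|$.

Move a sufficiently small probability from $a$ to $x^*$, and include $x^*$ in every pool. The strict inequalities persist, and $a$ still has probability at least $1-\lambda$. Every platform of $A$ is pooled for at least $n_L+n_R-1\ge q$ voters.

Fix $0<d<a$, with $d$ smaller than every nonzero $|v_i|$. Candidate $B$ chooses $d$ and $-d$ with probability $\eta$ each, and $0$ otherwise. He pools $\{0,d\}$ for right voters and $\{-d,0\}$ for left voters. All his other cells are singletons.

Without exposure, $A$ always wins, even against $B$'s best ratings. With exposure, $B$ always wins by Lemma 1. So (a) and (b) hold with $p=1-\lambda$.

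Suppose that $B$ discloses $t$. If $|t|\le a$, he loses whenever there is no exposure. If $|t|>a$, he loses whenever $A$ chooses $a$. In both cases he wins with probability at most $\lambda$.

Suppose that $A$ discloses $t$ and meets $B$'s platform $0$. Without exposure he loses. This follows from Lemma 1 if $t\ne0$, and if $t=0$ it holds because every non-median voter rates $B$ above $u_i(0)$. With exposure he wins with probability at most $1/2$. His payoff is thus at most $\lambda/2+2\eta$, which is below $1-\lambda$ for small $\eta$. So (c) holds. ∎

### Proof of Proposition 1

Choose $d>0$ with $3d<|v_i|$ for every non-median voter. Let $D_+=[2d,3d]$, $D_-=[-3d,-2d]$ and $Q=[\varepsilon,2\varepsilon]$, where $2\varepsilon<d$.

Each candidate sends $Q\cup D_+$ to the right voters whenever it is true, and $Q\cup D_-$ to the left voters whenever it is true. All other ads disclose the platform. Off-path beliefs are as in Lemma 2. The prior is atomless and has full support. For small $\varepsilon$, right voters therefore rate their pool above $u_i(d)$, and left voters rate theirs above $u_i(-d)$.

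Only a candidate in $D_+$ or $D_-$ can raise any rating by deviating. A candidate at $x\in D_+$ can raise only his ratings from right voters. Let the rival's platform be $y$, and ignore the null event $|y|=x$.

- If $|y|<x$, the median and left voters elect the rival, whatever the right voters do.
- If $y>x$, the median and left voters already elect $x$.
- If $y<-x$, the median and right voters already elect $x$.

So the deviation gains nothing. The case $x\in D_-$ is symmetric, and the strategies form an equilibrium.

A candidate in $Q$ carries every non-median voter against a rival with $|y|<\varepsilon$. Those voters are a majority, so the candidate farther from the median wins in this event, which has positive probability. ∎
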